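\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the diffusion limit for Fr\'echet means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved that the sample Fr\'echet means of i.i.d.\ random variables on a Riemannian manifold, lifted to the tangent space at the Fr\'echet mean and rescaled, converge weakly to a linear image of Brownian motion. This paper gives a short proof. By completing a square, we show that $k$ times the $k$th lifted sample mean equals an ordinary random walk up to a relative error that tends to zero almost surely. Donsker's theorem then gives the result. The curvature bounds of the original statement are not needed, and its moment assumptions are weakened.
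\end{abstract}

\maketitle

\section{Introduction}

Directions, rotations and shapes are examples of data that lie on a manifold, where observations cannot be averaged by adding them. The usual substitute is least squares: a Fr\'echet mean of a random variable $X$ on a metric space $(\M,\rho)$ is a point $\mu$ at which
\[
x\longmapsto \E\bigl[\rho(x,X)^2\bigr]
\]
is smallest. A sample Fr\'echet mean $\mu_k$ is defined in the same way from the empirical distribution of $k$ observations. Strong laws of large numbers for $\mu_k$ go back to \cite{Z} and \cite{BP1}, and central limit theorems on Riemannian manifolds to \cite{BP2} and \cite{KL}. The influence of the cut locus on the limit was found for the circle in \cite{HH}. It has since been treated on general manifolds, by empirical process methods, in \cite{HLW}, \cite{N} and \cite{Pal}.

These central limit theorems describe one sample size at a time. Motivated by a diffusion limit for a stochastic gradient algorithm in \cite{ADPY}, Le \cite{Le} described the whole sequence: the processes $n^{-1/2}[nt]\exp_\mu^{-1}(\mu_{[nt]})$ converge weakly to a linear image of Brownian motion. The proof in \cite{Le}, which is the only one we know of, follows the increments of these processes. It introduces an array of inhomogeneous Markov chains, estimates their truncated moments, applies a diffusion approximation theorem from \cite{EK} away from $t=0$, and reaches $t=0$ by a diagonal argument. The chains are then compared step by step with the sample means, using both an expansion and the central limit theorem from \cite{KL}.

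This paper shows that all of those steps can be replaced by one inequality. We exhibit a random walk $S_k$ with i.i.d.\ steps such that, for each $\varepsilon>0$, almost surely
\[
\bigl|k\exp_\mu^{-1}(\mu_k)-S_k\bigr|\leq\varepsilon|S_k|\qquad\text{for all large }k.
\]
Since the error is measured against the walk itself, uniformity in time, down to $t=0$, is inherited from the walk, and no rate of convergence has to be established. The only limit theorems we use are the Euclidean strong law and Donsker's theorem.

The ingredients are classical. Comparing a criterion function at its minimiser and at the minimiser of its quadratic approximation is a standard device for M-estimators; cf.\ \cite{Pol}, Chapter~VII, and the proof of Theorem~5.23 in \cite{vdV}. There it gives an error bound in probability at a single sample size, whereas we apply it along each sample path. Invariance principles for M-estimators appear in \cite{JS}, and Donsker's theorem is applied in \cite{HF} to estimators that are an average plus a remainder. In the next section we construct the walk and prove the inequality. In the final section we deduce the theorem of \cite{Le} and comment on its assumptions.

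\section{An approximating random walk}

Let $\M$ be a complete connected Riemannian manifold of dimension $d$ with distance $\rho$. Write $\tau_x(\M)$ for the tangent space at $x$ and $\mathcal C_x$ for the cut locus of $x$. Recall that $x\in\mathcal C_y$ if and only if $y\in\mathcal C_x$, and that the function $x\mapsto\frac12\rho(x,y)^2$ is smooth on the open set $\M\setminus\mathcal C_y$, with gradient $-\exp_x^{-1}(y)$; cf.\ \cite{S}, Chapter~III. For $x\notin\mathcal C_y$, let $H_{x,y}$ be the Hessian of this function, regarded as a self-adjoint operator on $\tau_x(\M)$.

Let $\{X_k\mid k\geq1\}$ be i.i.d.\ random variables on $\M$, and put
\[
F(x)=\E\bigl[\rho(x,X_1)^2\bigr],\qquad F_k(x)=\frac1k\sum_{i=1}^k\rho(x,X_i)^2 .
\]
Throughout, we suppose that $F$ is finite at one point, and hence everywhere, and that it has a unique minimiser $\mu$. We denote by $\mu_k$ any measurable choice of minimiser of $F_k$. Should $\mu_k$ lie in $\mathcal C_\mu$, we take $\exp_\mu^{-1}(\mu_k)$ to be any measurably chosen shortest preimage.

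We make two further assumptions. The first is that $X_1\notin\mathcal C_\mu$ almost surely, so that $H_{\mu,X_1}$ is defined, and that
\begin{equation}\label{A1}
\E\bigl[\|H_{\mu,X_1}\|\bigr]<\infty\quad\text{and}\quad H=\E[H_{\mu,X_1}]\text{ is invertible}.
\end{equation}
The second is the continuity condition of \cite{Le},
\begin{equation}\label{A2}
\lim_{s\to0}\E\Bigl[\sup_{x\in\ball(\mu,s)}\|\Pi_{x,\mu}H_{x,X_1}-H_{\mu,X_1}\|\Bigr]=0,
\end{equation}
where $\Pi_{x,\mu}H_{x,y}$ is the operator on $\tau_\mu(\M)$ obtained from $H_{x,y}$ by parallel transport along the shortest geodesic. The supremum runs over the whole ball, so \eqref{A2} presupposes that, for small $s$, almost surely $H_{x,X_1}$ is defined throughout $\ball(\mu,s)$, that is, the ball misses $\mathcal C_{X_1}$. We shall see in Section~\ref{main} that the theorem would be false if cut points were simply left out of the supremum.

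All of the above is assumed in \cite{Le}. That paper also requires bounded sectional curvature, $\E[\|H_{\mu,X_1}\|^2]<\infty$ and $\E[\rho(\mu,X_1)^{2+\delta}]<\infty$ for some $\delta>0$, none of which will be used here.

Our first lemma is the known strong law for Fr\'echet means (cf.\ \cite{Z} and \cite{BP1}), whose proof we include for completeness.

\begin{lemma}\label{slln}
Almost surely, $\mu_k\to\mu$.
\end{lemma}

\begin{proof}
By the triangle and Minkowski inequalities, $\sqrt{F_k}$ and $\sqrt F$ are $1$-Lipschitz. The strong law, applied on a countable dense set, therefore shows that almost surely $F_k\to F$ uniformly on compact sets. The same two inequalities give
\[
\rho(\mu,\mu_k)\leq\sqrt{F_k(\mu)}+\sqrt{F_k(\mu_k)}\leq2\sqrt{F_k(\mu)},
\]
so the sequence $\mu_k$ is bounded and, by the Hopf--Rinow theorem, stays in a compact set. Since $F_k(\mu_k)\leq F_k(\mu)$, each of its limit points $x$ satisfies $F(x)\leq F(\mu)$, and so equals $\mu$.
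\end{proof}

Next, for $y\notin\mathcal C_\mu$ and $v\in\tau_\mu(\M)$, define the Taylor remainder $r(v,y)$ by
\begin{equation}\label{taylor}
\rho(\exp_\mu v,y)^2=\rho(\mu,y)^2-2\langle\exp_\mu^{-1}(y),v\rangle+\langle H_{\mu,y}v,v\rangle+r(v,y),
\end{equation}
and let $\omega_s(y)=\sup_{0<|v|<s}|r(v,y)|/|v|^2$. This is measurable in $y$, because $r$ is continuous in $v$. Condition \eqref{A2} is needed only for the following bound.

\begin{lemma}\label{remainder}
If \eqref{A2} holds, then $\E[\omega_s(X_1)]\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $s$ be less than the injectivity radius at $\mu$, let $\mathcal C_y$ miss $\ball(\mu,s)$, and let $|v|<s$. With $\gamma(t)=\exp_\mu(tv)$, the function $g(t)=\rho(\gamma(t),y)^2$ is smooth on $[0,1]$. As $\gamma'$ is parallel along $\gamma$,
\[
g'(0)=-2\langle\exp_\mu^{-1}(y),v\rangle,\qquad g''(t)=2\bigl\langle(\Pi_{\gamma(t),\mu}H_{\gamma(t),y})v,v\bigr\rangle .
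\]
By Taylor's theorem, $r(v,y)=\langle(\Pi_{x,\mu}H_{x,y}-H_{\mu,y})v,v\rangle$ for some $x\in\gamma([0,1])$. Hence, for small $s$, $\omega_s(X_1)$ is almost surely at most the supremum in \eqref{A2}.
\end{proof}

The random walk on $\tau_\mu(\M)$ that approximates the sample Fr\'echet means is
\[
S_0=0,\qquad S_k=\sum_{i=1}^kH^{-1}\exp_\mu^{-1}(X_i).
\]
Its steps are square integrable, since $|\exp_\mu^{-1}(X_i)|=\rho(\mu,X_i)$.

\begin{proposition*}
Suppose that \eqref{A1} and \eqref{A2} hold. Then $\E[S_1]=0$ and, for each $\varepsilon\in(0,1]$, almost surely
\[
\bigl|k\exp_\mu^{-1}(\mu_k)-S_k\bigr|\leq\varepsilon|S_k|\qquad\text{for all sufficiently large }k.
\]
\end{proposition*}

\begin{proof}
Put $y=X_1$ in \eqref{taylor} and take expectations. By Lemma~\ref{remainder}, as $v\to0$,
\[
0\leq F(\exp_\mu v)-F(\mu)=-2\bigl\langle\E[\exp_\mu^{-1}(X_1)],v\bigr\rangle+\langle Hv,v\rangle+o(|v|^2).
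\]
Thus the linear term vanishes, so that $\E[S_1]=0$, and $H$ is positive semi-definite. Being self-adjoint and invertible, $H$ has smallest eigenvalue $\lambda>0$.

Write $u_k=S_k/k$ and $v_k=\exp_\mu^{-1}(\mu_k)$. If we average \eqref{taylor} over $y=X_1,\dots,X_k$, the linear term becomes $-2\langle Hu_k,v\rangle$, and completing the square gives
\begin{equation}\label{square}
F_k(\exp_\mu v)=c_k+\langle H(v-u_k),v-u_k\rangle+R_k(v).
\end{equation}
Here $c_k=F_k(\mu)-\langle Hu_k,u_k\rangle$ does not depend on $v$ and, for $|v|<s$,
\[
|R_k(v)|\leq\eta_k|v|^2,\qquad\text{where}\quad
\eta_k=\Bigl\|\frac1k\sum_{i=1}^kH_{\mu,X_i}-H\Bigr\|+\frac1k\sum_{i=1}^k\omega_s(X_i).
\]
Use Lemma~\ref{remainder} to fix $s$ with $\E[\omega_s(X_1)]<\lambda\varepsilon^2/9$. By the strong law and Lemma~\ref{slln}, almost surely, for all large $k$ we have $\eta_k<\lambda\varepsilon^2/9$, $|u_k|<s$ and $|v_k|<s$. Since $v_k$ minimises \eqref{square}, its value at $v_k$ is at most its value at $u_k$. So, for these $k$,
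\[
\lambda|v_k-u_k|^2\leq R_k(u_k)-R_k(v_k)\leq\frac{\lambda\varepsilon^2}{9}\bigl(|u_k|+|v_k|\bigr)^2 .
\]
Taking square roots,
\[
3|v_k-u_k|\leq\varepsilon\bigl(|u_k|+|v_k|\bigr)\leq2\varepsilon|u_k|+|v_k-u_k|.
\]
Hence $|v_k-u_k|\leq\varepsilon|u_k|$, and it remains to multiply by $k$.
\end{proof}

\section{The main result}\label{main}

As in \cite{Le}, the rescaled sample Fr\'echet means are
\[
W^n_0=0,\qquad W^n_k=\frac{k}{\sqrt n}\exp_\mu^{-1}(\mu_k),\quad k\geq1 .
\]
Identify $\tau_\mu(\M)$ with $\mathbb R^d$ by an orthonormal basis, let $B_t$ be a standard Brownian motion in $\mathbb R^d$, and put
\[
\Gamma=\operatorname{cov}\bigl(\exp_\mu^{-1}(X_1)\bigr),\qquad A=\operatorname{cov}(S_1)=H^{-1}\Gamma H^{-\top}.
\]
Write $\mathbb D=\mathbb D([0,\infty),\tau_\mu(\M))$ for the Skorokhod space. Donsker's theorem (cf.\ \cite{W}, Section~4.3) states that, for any random walk $S_k$ whose steps are i.i.d.\ with mean zero and finite covariance $A$, the processes $\{n^{-1/2}S_{[nt]}\mid t\geq0\}$ converge weakly in $\mathbb D$ to $\{A^{1/2}B_t\mid t\geq0\}$. Combining it with the Proposition gives the following statement, which contains the main theorem of \cite{Le}.

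\begin{theorem*}
Suppose that $\E[\rho(x_0,X_1)^2]<\infty$ for some $x_0\in\M$, that $X_1$ has a unique Fr\'echet mean $\mu$, and that \eqref{A1} and \eqref{A2} hold. Then, as $n\to\infty$, $\{W^n_{[nt]}\mid t\geq0\}$ converges weakly in $\mathbb D$ to the diffusion $\{V_t\mid t\geq0\}$ given by
\[
dV_t=\bigl(H^{-1}\Gamma H^{-\top}\bigr)^{1/2}\,dB_t,\qquad V_0=0 .
\]
\end{theorem*}

\begin{proof}
Fix $T>0$ and $\varepsilon\in(0,1]$. By the Proposition, the random variable
\[
C_\varepsilon=\sup_{k\geq1}\Bigl(\bigl|k\exp_\mu^{-1}(\mu_k)-S_k\bigr|-\varepsilon|S_k|\Bigr)^+
\]
is almost surely finite. It does not depend on $n$, and
\[
\Delta_n:=\sup_{0\leq t\leq T}\Bigl|W^n_{[nt]}-\frac{S_{[nt]}}{\sqrt n}\Bigr|
\leq\frac{C_\varepsilon}{\sqrt n}+\frac{\varepsilon}{\sqrt n}\max_{k\leq nT}|S_k| .
\]
Kolmogorov's inequality, $\Prob(\max_{k\leq m}|S_k|>b)\leq m\tr(A)/b^2$, now shows that, for any $a>0$,
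\[
\limsup_{n\to\infty}\Prob(\Delta_n>2a)\leq\frac{\varepsilon^2\,T\tr(A)}{a^2}.
\]
As $\varepsilon$ is arbitrary, $\Delta_n\to0$ in probability. This holds for every $T$, so the Skorokhod distance between $W^n_{[n\cdot]}$ and $n^{-1/2}S_{[n\cdot]}$ tends to zero in probability. The latter processes converge weakly to $V=A^{1/2}B$ by Donsker's theorem, and hence so do the former (cf.\ \cite{B}, Theorem~3.1).
\end{proof}

We close with two comments on \eqref{A2}, neither of which is needed for the proof.

First, the supremum in \eqref{A2} cannot be restricted to those $x$ that lie outside $\mathcal C_{X_1}$, either here or in \cite{Le}. On the unit circle, let $X_1$ equal a fixed point $\mu$ with probability $1/2$ and be uniformly distributed otherwise. Then $F(x)=\frac12\rho(x,\mu)^2+\pi^2/6$, so $\mu$ is the unique Fr\'echet mean. Moreover, $H_{x,y}=1$ wherever it is defined. The restricted condition and all the other assumptions of \cite{Le} therefore hold, with $A=\Gamma>0$. However, by Theorem~4.2(i) in the arXiv version of \cite{HH}, if a law on the circle has a unique Fr\'echet mean and, near its antipode, a continuous density whose value at the antipode is $f<1/(2\pi)$, then $W^n_n$ converges weakly to $N(0,\Gamma/(1-2\pi f)^2)$. In our example $f=1/(4\pi)$, so the limiting variance is $4\Gamma$ rather than $\Gamma$.

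Second, the Theorem remains true if \eqref{A2} is replaced by the conclusion of Lemma~\ref{remainder}, which can hold even when the support of $X_1$ meets $\mathcal C_\mu$. On the unit sphere of dimension $d\geq2$, it follows from \eqref{A1} alone. Indeed, there $H_{x,y}$ has eigenvalues $1$ and $\rho(x,y)\cot\rho(x,y)$, so its norm is comparable to $1/(\pi-\rho(x,y))$. Put $a=\pi-\rho(\mu,y)>0$. Then $|r(v,y)|\leq C|v|^2/a$ for an absolute constant $C$. For $|v|\leq a/2$ this follows from Taylor's theorem, and for $|v|>a/2$ it follows from the bound $|r(v,y)|\leq4\pi|v|+\|H_{\mu,y}\||v|^2$, which is immediate from \eqref{taylor}. Thus $\omega_s(y)$ is at most a constant multiple of $\|H_{\mu,y}\|$. Since $\omega_s(y)\to0$ as $s\to0$ for every $y\notin\mathcal C_\mu$, dominated convergence gives $\E[\omega_s(X_1)]\to0$.

\begin{thebibliography}{99}

\bibitem{ADPY}
Arnaudon, M., Dombry, C., Phan, A. and Yang, L. (2012). Stochastic algorithms for computing means of probability measures. \emph{Stochastic Process. Appl.} \textbf{122} 1437--1455.

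\bibitem{BP1}
Bhattacharya, R. and Patrangenaru, V. (2003). Large sample theory of intrinsic and extrinsic sample means on manifolds. I. \emph{Ann. Statist.} \textbf{31} 1--29.

\bibitem{BP2}
Bhattacharya, R. and Patrangenaru, V. (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds. II. \emph{Ann. Statist.} \textbf{33} 1225--1259.

\bibitem{B}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem{EK}
Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{HF}
Hjort, N. L. and Fenstad, G. (1992). On the last time and the number of times an estimator is more than $\varepsilon$ from its target value. \emph{Ann. Statist.} \textbf{20} 469--489.

\bibitem{HH}
Hotz, T. and Huckemann, S. (2015). Intrinsic means on the circle: Uniqueness, locus and asymptotics. \emph{Ann. Inst. Statist. Math.} \textbf{67} 177--193. arXiv:1108.2141.

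\bibitem{HLW}
Hotz, T., Le, H. and Wood, A. T. A. (2024). Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds. \emph{Probab. Theory Related Fields} \textbf{189} 1219--1246.

\bibitem{JS}
Jure\v{c}kov\'a, J. and Sen, P. K. (1981). Invariance principles for some stochastic processes related to M-estimators and their role in sequential statistical inference. \emph{Sankhy\=a Ser. A} \textbf{43} 190--210.

\bibitem{KL}
Kendall, W. S. and Le, H. (2011). Limit theorems for empirical Fr\'echet means of independent and non-identically distributed manifold-valued random variables. \emph{Braz. J. Probab. Stat.} \textbf{25} 323--352.

\bibitem{Le}
Le, H. (2015). A diffusion process associated with Fr\'echet means. \emph{Ann. Appl. Probab.} \textbf{25} 3033--3046.

\bibitem{N}
Nakabayashi, Y. (2026). Gaussian fluctuations of the gradient of the Fr\'echet function and nonstandard asymptotics of sample Fr\'echet means. arXiv:2610.28301.

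\bibitem{Pal}
Pal, S. (2026). A note on the cut-locus-corrected Fr\'echet mean central limit theorem. arXiv:2611.07956.

\bibitem{Pol}
Pollard, D. (1984). \emph{Convergence of Stochastic Processes}. Springer, New York.

\bibitem{S}
Sakai, T. (1996). \emph{Riemannian Geometry}. Amer. Math. Soc., Providence, RI.

\bibitem{vdV}
van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press, Cambridge.

\bibitem{W}
Whitt, W. (2002). \emph{Stochastic-Process Limits}. Springer, New York.

\bibitem{Z}
Ziezold, H. (1977). On expected figures and a strong law of large numbers for random elements in quasi-metric spaces. In \emph{Transactions of the Seventh Prague Conference on Information Theory, Statistical Decision Functions, Random Processes}, Vol. A, 591--602. Reidel, Dordrecht.

\end{thebibliography}

\end{document}
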